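# Horizon Branes and the Cardy Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

The boundary state of a D-brane degenerates when the brane reaches the speed of light or its electric field becomes critical. Kogan and Reis proposed that a new object, the $H$-brane, lives at this limit and is described by a chiral squeezed state. Reis's thesis left the test of this proposal by the Cardy condition as an open problem.

This paper carries out the test for every flat $H$-brane in $D$-dimensional Minkowski space, with any flat brane at the other end of the string. The open string is always a unitary theory of $D-2$ twisted bosons. An $H$-brane has no boundary state in the covariant Fock space. In the positive-norm Fock space, one formula gives the states of all flat branes, reproduces the usual D-brane amplitudes, and stays finite at the limit, where it becomes chiral and squeezed. With a normalization depending on each brane alone, the renormalized cylinder amplitude equals the open string trace with coefficient exactly one. Exceptional pairs have a gauge symmetry, and for them the equality holds up to a constant volume factor. We include Neveu–Schwarz fermions and determine which null hypersurfaces of a curved spacetime classically support an $H$-brane.

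## 1. Introduction

Worldsheet duality is the basic consistency test for a D-brane. The exchange of a closed string between two boundary states must equal a trace over open strings [3]. Moving branes and branes in electric fields pass this test [4, 5, 6]. At velocity $V=1$, or at the critical field $E=1$, the gluing matrix diverges and the Born–Infeld normalization vanishes, so the calculation breaks down.

Kogan and Reis [2, 1] called the limiting object an $H$-brane. They argued that its Ishibashi state is chiral and squeezed and that its null coordinates do not commute, and they conjectured that it describes horizons. The thesis [1] constructs the state for the two lightcone coordinates without zero modes, and asks for a Cardy program to check it. Earlier, Jensen [7] wrote lightcone gauge states for branes at the speed of light. He left their normalization open and argued that they are not smooth limits of massive branes.

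Other lightlike branes in the literature are different objects. The null conjugacy classes of [8] and the null intersections of [9] have ordinary gluing maps. Recent work on open null strings, Carrollian branes and horizon strings takes a tensionless or Carrollian limit of the action [10]. Here the string keeps its tension.

Two known ingredients are essential below. The first is the description of branes by maximal isotropic subspaces, parametrized by an orthogonal group [11]. The second is the positive-norm quantization of a timelike boson, used in dilaton gravity by Cangemi, Jackiw and Zwiebach [12] and by Benedict, Jackiw and Lee [13]. For $D=2$ our $H$-brane states are the physical states found by these authors. What is new here, to my knowledge, is the normalized family joining them to D-branes, the open string spectrum for arbitrary pairs, and the proof of the Cardy condition.

We keep the physical definition of [1], a brane at infinite boost or critical field, but work in conformal gauge instead of lightcone gauge. All statements concern the matter theory on the worldsheet, at the usual level of rigour of free field theory.

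Sect. 2 classifies the flat $H$-branes. Sects. 3.1 and 3.2 solve the open string, and Sect. 3.3 constructs the boundary states. The main result, Eq. (3.17), is proved in Sect. 3.4 and extended to fermions in Sect. 3.5. Sect. 4 treats curved horizons. Two calculations are left to the Appendices.

## 2. D-branes and their lightlike limits

### 2.1 The moduli space of flat branes

Set $2\pi\alpha'=1$ and let $\mathbb M=\mathbb R^{1,D-1}$, $D\ge2$. A centred dot is the Minkowski product, with $\eta={\rm diag}(-1,1,\dots,1)$. We fix an inertial frame. Transposes, norms $|\cdot|$, volumes and orthonormal bases refer to its Euclidean metric.

A flat brane is an affine subspace $x+W$ with a constant two-form $F$ on $W$. The string endpoint lies in $x+W$, and $(v,p)=(\dot X,X')$ lies in

$$\mathcal L=\{(v,p):\ v\in W,\ \ p\cdot z=F(z,v)\ \text{ for all } z\in W\}.\tag{2.1}$$

Introduce the chiral currents $J=(v+p)/\sqrt2$ and $\tilde J=(v-p)/\sqrt2$, and regroup their components as

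$$u_+=(\tilde J^0,\vec J\,)=\frac{v+\eta p}{\sqrt2},\qquad u_-=(J^0,\vec{\tilde J}\,)=\frac{v-\eta p}{\sqrt2}.$$

The energy flux through the boundary is proportional to the quadratic form

$$\langle e,e\rangle=2v\cdot p=J\cdot J-\tilde J\cdot\tilde J=|u_+|^2-|u_-|^2,\qquad e=(v,p).$$

The space $\mathcal L$ has dimension $D$ and is isotropic for this form. Conversely, any such subspace has the form (2.1), with $W$ its projection to the first factor and $F(z,v)=p\cdot z$. The last expression for the form shows that these subspaces are exactly the graphs

$$u_-=Ru_+,\qquad R\in O(D).\tag{2.2}$$

Explicitly, $R=(1-F)(1+F)^{-1}$ on $W$, and $R=-1$ on the Euclidean complement of $W$. We put $g=\det(1+F)^{1/2}$, which never vanishes.

Call a basis of $\mathcal L$ *adapted* if it consists of an orthonormal basis of the vectors $(0,p)\in\mathcal L$ and of lifts of an orthonormal basis of $W$. In such a basis the maps $\sqrt2\,u_+$ and $\sqrt2\,\eta J$ are block triangular, with determinants $g^2$ and $\det(\eta|_W+F)$. On $\mathcal L$ the map $u_+\mapsto J$ has determinant $R_{00}$. Hence

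$$g^2R_{00}=-\det(\eta|_W+F).\tag{2.3}$$

### 2.2 Infinite boosts and critical electric fields

If $R_{00}\ne0$, then (2.2) can be solved as $\tilde J=\Lambda J$ with $\Lambda\in O(1,D-1)$. We call such a brane *ordinary*. An **$H$-brane** is a flat brane with $R_{00}=0$, that is, with vanishing Born–Infeld determinant. This condition defines a smooth hypersurface in $O(D)$, so the $H$-branes supply all the missing limits of ordinary gluing conditions.

For an $H$-brane, orthogonality gives

$$R=\begin{pmatrix}0&\vec n^{\,T}\\ \vec{\tilde n}&S\end{pmatrix}.$$

Here $\vec n,\vec{\tilde n}$ are unit vectors, $S\vec n=0$, and $S$ maps $\vec n^\perp$ isometrically onto $\vec{\tilde n}{}^\perp$. With the null vectors $n=(1,\vec n)$ and $\tilde n=(1,\vec{\tilde n})$, the boundary conditions become

$$n\cdot J=0,\qquad\tilde n\cdot\tilde J=0,\qquad\tilde J_\perp=SJ_\perp .\tag{2.4}$$

Each of the first two involves a single chirality.

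For a brane with velocity $V$, or with electric field $E$, along $X^1$, the $(0,1)$ block of $R$ is respectively

$$\frac1{1+V^2}\begin{pmatrix}1-V^2&2V\\2V&V^2-1\end{pmatrix},\qquad\frac1{1+E^2}\begin{pmatrix}1-E^2&-2E\\2E&1-E^2\end{pmatrix}.\tag{2.5}$$

Both are regular at the critical value. Put $X^\pm=(X^0\pm X^1)/\sqrt2$. At $V=1$ the coordinate $X^-$ obeys both a Dirichlet and a Neumann condition, while $X^+$ obeys neither. The argument in [1, 2] against null branes with timelike worldsheet boundaries assumes that these two conditions exclude each other, so it does not apply here.

## 3. Flat $H$-branes and Boundary Conformal Field Theory

Unless stated otherwise, brane 1 is an $H$-brane with data $n,\tilde n,S$, and brane 2 is any flat brane.

### 3.1 Reduction to the transverse space

Let $I\subset\mathcal L_1$ be the plane spanned by $(J,\tilde J)=(n,0)$ and $(0,\tilde n)$. Its orthogonal space $I^\perp$ is given by the first two equations of (2.4). On $I^\perp$ put $j=J_\perp$ and $\tilde\jmath=S^{-1}\tilde J_\perp$, both in $\mathbb R^{D-2}$. Then

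$$J\cdot J=|j|^2,\qquad\tilde J\cdot\tilde J=|\tilde\jmath|^2,\qquad\mathcal L_1=\{e\in I^\perp:\ \tilde\jmath=j\}.$$

We call the pair of branes *regular* if $\mathcal L_2\cap I=0$, and *exceptional* otherwise.

Write $U=R_1^TR_2$ in blocks $U_{ab}$, where index 1 refers to the plane spanned by the time axis and $\vec n$, and index 2 to its complement. An element of $\mathcal L_2$ with $u_+=(z,j)$ lies in $I^\perp$ precisely when

$$(1-U_{11})z=U_{12}\,j,\qquad\text{and then}\qquad\tilde\jmath=U_{21}z+U_{22}\,j.\tag{3.1}$$

Since $U$ is orthogonal, a vector fixed by $U_{11}$ or by $U_{11}^T$ is fixed by $U$ and $U^T$. It is therefore killed by $U_{21}$ and $U_{12}^T$. So (3.1) is solvable for every $j$, and $\tilde\jmath$ does not depend on the solution chosen. For the same reason the limit

$$M=\lim_{\rho\to1^-}M_\rho,\qquad M_\rho=U_{22}+\rho\,U_{21}(1-\rho U_{11})^{-1}U_{12}\tag{3.2}$$

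exists, and $\tilde\jmath=Mj$. (In operator theory $M_\rho$ is known as Livšic's characteristic function.) Isotropy of $\mathcal L_2$ gives $|\tilde\jmath|=|j|$, so $M\in O(D-2)$.

Thus $\mathcal L_2\cap I^\perp$ maps onto the graph of $M$, with kernel $\mathcal L_2\cap I\cong\ker(1-U_{11})$. The number

$$\kappa=\det(1-U_{11})$$

is positive for regular pairs and zero for exceptional ones.

### 3.2 $H$-branes in the open string channel

Put brane 1 at $\sigma=0$ and brane 2 at $\sigma=\pi$. The wave equation makes $J$ a function of $\tau+\sigma$ and $\tilde J$ a function of $\tau-\sigma$, with

$$(J(\tau),\tilde J(\tau))\in\mathcal L_1,\qquad(J(\tau+\pi),\tilde J(\tau-\pi))\in\mathcal L_2 .$$

The first condition forces $n\cdot J=\tilde n\cdot\tilde J=0$ on the whole strip, and $\tilde\jmath=j$. By Sect. 3.1 the second then gives

$$j(\tau-\pi)=M\,j(\tau+\pi).\tag{3.3}$$

Conversely, every solution of (3.3) lifts to currents obeying both conditions. The lift is unique up to an arbitrary function $h(\tau)\in\mathcal L_2\cap I$. We fix a linear lift.

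For two variations $A,B$ of a solution, the conserved symplectic form is

$$\Omega(A,B)=\int_0^\pi(\dot A\cdot B-A\cdot\dot B)\,d\sigma+F_2(A,B)|_\pi-F_1(A,B)|_0 .$$

If $X$ solves the wave equation and the conditions on the currents, then $\dot X$ is a variation. Integrating by parts and using (2.1), we find

$$\Omega(\dot X,B)=-\int_0^\pi(\dot X\cdot\dot B+X'\cdot B')\,d\sigma=-\int_{-\pi}^{\pi}j_X^Tj_B\,d\sigma .\tag{3.4}$$

The Hamiltonian is $H^{(O)}=\frac12\int_{-\pi}^\pi|j|^2d\sigma$. There are three kinds of modes.

**Oscillators.** Let $e^{2\pi i\theta_a}$, with $0\le\theta_a<1$, be the eigenvalues of $M$. The frequencies allowed by (3.3) are $\omega\in\theta_a+\mathbb Z$, and they are all real. For $\omega\ne0$ the lifted mode defines the variation $A=iv/\omega$. By (3.4),

$$\Omega(A,B)=-\frac i\omega\int_{-\pi}^\pi j_A^Tj_B\,d\sigma,$$

so it pairs only with frequency $-\omega$. We obtain the ordinary positive-norm oscillators of $D-2$ twisted bosons. With their standard ground state energy, the character is

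$$\chi_M(w)=w^{E_0}\prod_{\omega>0}\frac1{1-w^\omega},\qquad E_0=\sum_{a=1}^{D-2}\Big(\frac{\theta_a(1-\theta_a)}4-\frac1{24}\Big).\tag{3.5}$$

**Gauge modes.** Given $h(\tau)\in\mathcal L_2\cap I$, let $X$ have the currents defined by a primitive of $h$. Then $\dot X$ is a variation with currents $h$. By (3.4) it lies in the kernel of $\Omega$, so it is pure gauge.

**Zero modes.** What remains is $X=x+\tau v+\sigma p$, with $e=(v,p)\in K=\mathcal L_1\cap\mathcal L_2$. Its energy is $\frac\pi2q(e)$, where

$$q(e)=v\cdot v+p\cdot p=2|j|^2 .$$

Suppose first that the pair is regular. Then $K\cong\ker(1-M)$, and $q$ is positive definite on $K$. We use the following notation:

- $k=\dim K$, and $N=(W_1+W_2)^\perp$ is the subspace $v=0$ of $K$, of dimension $\nu$.
- $K_0$ is the $q$-orthogonal complement of $N$ in $K$.
- $\Delta$ is the Minkowski-orthogonal projection of $x_2-x_1$ onto $N$.
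- $Y=W_1\cap W_2$, $f=(F_2-F_1)|_Y$, and $Y_0=\ker f$.
- ${\rm Pf}'f$ is the modulus of the Pfaffian of $f$ on $Y/Y_0$.

By (2.1), a vector $v\in Y$ lifts to $K$ exactly when $v\in Y_0$. Hence $K_0\cong Y_0$. Let $q_N$ and $q_0$ be the matrices of $q$ on $N$ and $K_0$, in orthonormal bases of $N$ and $Y_0$. Empty determinants, and the volume of a point, equal 1.

The endpoints can be placed on the branes if and only if $\pi p\cdot z=(x_2-x_1)\cdot z$ for all $z\in N$. This means that $e=(0,\Delta/\pi)+e_0$ with $e_0\in K_0$. The position $x$ is then free along $Y$.

On constant variations $\Omega=f$. For $e=(v,p)\in K$ and a zero mode variation $B$, (3.4) gives

$$\Omega(v,B)=-\pi\,q(e,e_B).\tag{3.6}$$

The zero mode phase space is therefore the product of the Landau space $(Y/Y_0,f)$ and $T^*Y_0$, with momenta $\pi q_0e_0$. The energy depends only on these momenta. Putting $w=e^{-2\pi s}$, the zero mode trace is

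$${\rm Vol}(Y)\,\frac{{\rm Pf}'f\ \det(\pi q_0)}{(2\pi)^{(\dim Y+k-\nu)/2}}\int_{K_0}de_0\ e^{-s\Delta\cdot\Delta-\pi^2s\,q(e_0)} .$$

As usual, the trace is understood per unit volume of $Y$. The Gaussian integral gives

$$Z_{\rm open}(s)={\rm Tr}\,e^{-2\pi sH^{(O)}}=\frac{{\rm Vol}(Y)\ {\rm Pf}'f\ (\det q_0)^{1/2}}{(2\pi)^{\dim Y/2}\,(2s)^{(k-\nu)/2}}\ e^{-s\Delta\cdot\Delta}\,\chi_M(w).\tag{3.7}$$

For an exceptional pair, $q$ has kernel $K\cap I$. We replace $K$ and $N$ by their images modulo this kernel, and let $k,\nu$ be the new dimensions. If $N$ contains a null vector $z$, then $p\cdot z=0$ on $K$, so strings exist only when $z\cdot(x_2-x_1)=0$. By (3.6) the components of $e_0$ still descend to $k-\nu$ independent commuting momenta on the quotient by $\ker\Omega$. Hence

$$Z_{\rm open}(s)\propto s^{-(k-\nu)/2}\,e^{-s\Delta\cdot\Delta}\,\chi_M(w).\tag{3.8}$$

**Summarizing:** an open string between an $H$-brane and any flat brane is a unitary theory with $c=D-2$, twisted by the rotation (3.2). The complex frequencies that occur below the critical limit [4] are absent.

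### 3.3 $H$-branes and chiral squeezed Ishibashi states

The closed string has circumference $2\pi$, and $[\alpha_m^\mu,\alpha_l^\nu]=m\eta^{\mu\nu}\delta_{m+l,0}$, and likewise for $\tilde\alpha$. In this channel $(v,p)=(X',\dot X)$, and the Fourier modes of $(J,\tilde J)$ are proportional to $\Phi_m=(\alpha_m,-\tilde\alpha_{-m})$. A boundary state must obey

$$\langle e,\Phi_m\rangle\,|B\rangle=0\qquad(e\in\mathcal L,\ m\in\mathbb Z).\tag{3.9}$$

For an $H$-brane this includes $n\cdot\alpha_{-1}|B\rangle=0$. In the covariant Fock space a boundary state is a formal power series in the $\alpha_{-m},\tilde\alpha_{-m}$, and multiplication by $n\cdot\alpha_{-1}$ is injective. So **no $H$-brane state exists in the covariant Fock space**. In particular the state of [1], which is built on the covariant vacuum, does not solve (3.9).

Following [12, 13], we instead let the vacuum be annihilated by $\vec\alpha_m$, $\vec{\tilde\alpha}_m$, $\alpha^0_{-m}$ and $\tilde\alpha^0_{-m}$ for $m>0$. The timelike oscillators then have positive norm and negative energy. They contribute $-1$ to the central charge, so $c=\tilde c=D-2$. The creation operators are

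$$a_m^\dagger=\frac{(-\tilde\alpha^0_m,\ \vec\alpha_{-m})}{\sqrt m},\qquad b_m^\dagger=\frac{(\alpha^0_m,\ -\vec{\tilde\alpha}_{-m})}{\sqrt m}.$$

For $m\neq0$, (3.9) reads $b_m^\dagger=Ra_m$ and $b_m=Ra_m^\dagger$ on $|B\rangle$. These equations fix the oscillator dependence. For every flat brane we define

$$|B\rangle=\mathcal N\,\delta_{x+W}\,\exp\Big(\sum_{m>0}b_m^{\dagger T}R\,a_m^\dagger\Big)|0\rangle,\qquad\mathcal N=2^{-D/4}(2\pi)^{(D-2\dim W)/4}\,g .\tag{3.10}$$

The centre of mass wave function $\delta_{x+W}$ is the surface measure of the brane, and it solves (3.9) for $m=0$.

This state is conformally invariant. For $l\ne0$ we have $L_l-\tilde L_{-l}=\frac12\sum_m\langle\Phi_{l-m},\Phi_m\rangle$. Expand the form in a basis of $\mathcal L$ and a dual isotropic basis. Each term is then a product of two commuting factors, one of which appears in (3.9), so it annihilates $|B\rangle$. The case $l=0$ follows by commuting $l=1$ with $l=-1$.

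For an $H$-brane, (3.10) becomes

$$|H\rangle=\mathcal N\,\delta_{x+W}\ e^{\sum_m\frac1m\alpha^0_m\,\vec n\cdot\vec\alpha_{-m}}\ \ e^{\sum_m\frac1m\tilde\alpha^0_m\,\vec{\tilde n}\cdot\vec{\tilde\alpha}_{-m}}\ \ e^{-\sum_m\frac1m\vec{\tilde\alpha}_{-m}^{\,T}S\,\vec\alpha_{-m}}\,|0\rangle .\tag{3.11}$$

The first two exponentials are the chiral states of [13]. Since $\xi\zeta=\frac12(\beta_1^2+\beta_2^2)$ for $\beta_1=(\xi+\zeta)/\sqrt2$ and $\beta_2=i(\xi-\zeta)/\sqrt2$, each has the non-normalizable squeezed form anticipated in [1].

The oscillator coefficients in (3.10) are polynomials in $R$. By (2.5), the states of boosted or charged branes therefore converge to (3.11) as $V\to1$ or $E\to1$, coefficient by coefficient and without rescaling.

### 3.4 The Cardy program

We compute $\langle B_1|e^{-\pi tH^{(C)}}|B_2\rangle$, where $H^{(C)}=L_0+\tilde L_0-(D-2)/12$. Put $y=e^{-2\pi t}$. The centre of mass contributes

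$$A_0(t)=\frac{{\rm Vol}(Y)}{\varsigma}\int_N\frac{dp}{(2\pi)^{\dim N}}\ e^{ip\cdot(x_2-x_1)-t\,p\cdot p/4}.\tag{3.12}$$

The Jacobian $\varsigma$ is the volume spanned by orthonormal bases of the complements of $Y$ in $W_1$ and in $W_2$.

At one oscillator level, two exponentials with matrices $C_1,C_2$ have overlap

$$\sum_{l\ge0}{\rm tr\,Sym}^l(C_1^TC_2)=\det(1-C_1^TC_2)^{-1}.$$

Level $m$ therefore contributes $1/P(y^m)$, where

$$P(y)=\det(1-QR_1^TQR_2),\qquad Q={\rm diag}(y^{-1/2},y^{1/2},\dots,y^{1/2}).$$

The infinite product is renormalized as in the usual derivation of the Born–Infeld factor [14]:

$$Z_{\rm closed}(t)=A_0(t)\ y^{-(D-2)/24}\exp\Big(-{\rm f.p.}\sum_{m>0}e^{-\epsilon m}\log|P(y^m)|\Big).\tag{3.13}$$

Here f.p. is the constant term as $\epsilon\to0$. The finite parts of $\sum e^{-\epsilon m}$ and $\sum me^{-\epsilon m}$ are $-\frac12$ and $-\frac1{12}$.

There is a useful geometric form of $P$. Let $G(J,\tilde J)=(J,-\tilde J)$ and $y=e^{-2\vartheta}$. In the coordinates $u_+$, the pairing $\langle e_1,e^{\vartheta G}e_2\rangle$ of $\mathcal L_1$ with $\mathcal L_2$ has matrix $Q^{-1}-R_1^TQR_2$. Thus

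$$\det{}_{u_+}\langle\mathcal L_1,e^{\vartheta G}\mathcal L_2\rangle=e^{(D-2)\vartheta}P(y).\tag{3.14}$$

**Two ordinary branes.** We first check that the change of vacuum preserves the known amplitudes. Here each level sum is defined by analytic continuation in the entries of $Q$. Evaluating (3.14) in the coordinates $J$ gives

$$P(y)=-(R_1)_{00}(R_2)_{00}\ y^{-1}\det(1-y\Lambda_1^{-1}\Lambda_2).$$

In (3.13) the factor $y^{-1}$ produces $y^{-1/12}$, which restores $y^{-D/24}$. The constants turn each $g$ into $g|R_{00}|^{1/2}$, which by (2.3) is the Born–Infeld factor. Up to a phase, (3.13) is the covariant cylinder amplitude.

**An $H$-brane and any flat brane.** Now $QR_1Q=R_1\,{\rm diag}(1_2,\,y1_{D-2})$ in the blocks of Sect. 3.1. The negative powers of $y$ disappear because the squeezed pairs carry no energy.

Multiply the first two exponents of (3.11) by $\rho<1$. Each level sum then converges absolutely, and the Schur complement formula gives

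$$\det\big(1-{\rm diag}(\rho,y)\,U\big)=\det(1-\rho U_{11})\,\det(1-yM_\rho).$$

Letting $\rho\to1$, we obtain $P(y)=\kappa\det(1-yM)$.

For a regular pair, the constant $\kappa$ contributes $\kappa^{1/2}$ to (3.13). The only discarded term is the factor $\kappa^{-1/\epsilon}$. It depends on the pair of branes. At a fixed short-distance cutoff, $1/\epsilon$ is proportional to the length of the boundary, so this factor is an additive constant in $H^{(O)}$.

Let $\det'$ denote the product of the nonzero eigenvalues. Appendix A shows that

$$\varphi_M(t):=y^{-(D-2)/24}\prod_{m>0}\det(1-y^mM)^{-1}=t^{k/2}\,{\det}'(1-M)^{1/2}\,\chi_M(e^{-2\pi/t}),\tag{3.15}$$

and Appendix B shows that

$$g_1^2g_2^2\ \kappa\ {\det}'(1-M)=2^{D-k}\,\varsigma^2\,({\rm Pf}'f)^2\,\det q_N\,\det q_0 .\tag{3.16}$$

The Minkowski metric is positive definite on $N$, so (3.12) converges:

$$A_0={\rm Vol}(Y)\,\varsigma^{-1}(\pi t)^{-\nu/2}(\det q_N)^{-1/2}\,e^{-\Delta\cdot\Delta/t}.$$

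Since $D-\dim W_1-\dim W_2=\nu-\dim Y$, we also have

$$\mathcal N_1\mathcal N_2=2^{-D/2}(2\pi)^{(\nu-\dim Y)/2}g_1g_2 .$$

The full amplitude, including the normalizations of (3.10), is $\mathcal N_1\mathcal N_2Z_{\rm closed}=\mathcal N_1\mathcal N_2\,A_0\,\kappa^{1/2}\varphi_M$. On inserting (3.15) and (3.16), the factors $g_i$, $\varsigma$ and $\det q_N$ cancel. What remains is

$$\frac{{\rm Vol}(Y)\,{\rm Pf}'f\,(\det q_0)^{1/2}}{(2\pi)^{\dim Y/2}}\Big(\frac t2\Big)^{(k-\nu)/2}e^{-\Delta\cdot\Delta/t}\,\chi_M(e^{-2\pi/t}).$$

This is (3.7) at $s=1/t$.

For an exceptional pair, the factor $\det(1-\rho U_{11})^{-1}$ diverges at each level, reflecting the gauge modes of Sect. 3.2. It depends neither on $t$ nor on the positions, and we divide it out. A null vector $z\in N$ produces $\delta(z\cdot(x_2-x_1))$ in (3.12), which is the condition for open strings to exist. The remaining Gaussian integral and (3.15) give a constant times $t^{(k-\nu)/2}e^{-\Delta\cdot\Delta/t}\chi_M$, in agreement with (3.8).

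**Summarizing:** for every flat $H$-brane and every flat brane forming a regular pair with it, the renormalized amplitude of the states (3.10) obeys

$$\boxed{\ \langle H|\,e^{-\pi tH^{(C)}}\,|B\rangle={\rm Tr}_{HB}\ e^{-2\pi H^{(O)}/t}\qquad(t>0).\ }\tag{3.17}$$

For exceptional pairs, which include an $H$-brane with itself, the equality holds up to a volume factor independent of $t$. The right hand side makes no reference to an inertial frame, so the amplitude does not depend on the frame used to define the vacuum.

Two examples in $D=2$ check the normalization. Both have $\kappa=2$.

1. *A null line and a static D0-brane.* Here $\mathcal N_1\mathcal N_2=\frac12$ and $\varsigma=1/\sqrt2$, so the amplitude is exactly 1. The single open string state sits at the point where the two lines cross.
2. *A plane with $E=1$ and a plane with $E=0$.* The phase space is the target plane itself, with $[x^-,x^+]=2\pi i\alpha'$, and there are no oscillators. The amplitude is ${\rm Vol}/4\pi^2\alpha'$, the number of quantum cells. This is an exact instance of the transmutation of spacetime into phase space proposed in [1, 2].

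### 3.5 Majorana spinors

In the NS–NS sector put $\Psi_r=(\psi_r,i\tilde\psi_{-r})$, $r\in\mathbb Z+\frac12$, and impose (3.9) on $\Psi_r$. For $r>0$, write the $(u_+,u_-)$ components of $\Psi_r$ as $(c,d^*)$, and those of $\Psi_{-r}$ as $(c^*,-d)$. These are canonical fermions, and $c,d$ annihilate the vacuum. At each level the solutions are

$$e^{\,c^{*T}R_2^Td^*}|0\rangle,\qquad\langle0|\,e^{-d^TR_1c}.$$

Their overlap through the propagator is $P(y^r)=\kappa\det(1-y^rM)$. Reversing the sign of $\tilde\psi$ at the $H$-brane replaces $S$ by $-S$. This sends $M$ to $-M$ and leaves $\kappa$ unchanged.

Now $\sum_{r>0}e^{-\epsilon r}=1/\epsilon+O(\epsilon)$. For a regular pair the fermions therefore supply the factor $\kappa^{1/\epsilon}$, which cancels the bosonic divergence. By (3.15) their remaining contribution is

$$y^{-\frac{D-2}{48}}\prod_{r>0}\det(1-y^rM)=\frac{\varphi_M(t)}{\varphi_M(t/2)}=2^{k/2}\,w^{-E_0}\prod_{\omega>0}(1+w^\omega),\qquad w=e^{-2\pi/t}.\tag{3.18}$$

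In the open channel the fermions obey the same linear conditions as the currents. By Sect. 3.1 they reduce to $D-2$ fermions twisted by $M$. Their trace is the right hand side of (3.18), with the usual factor $\sqrt2$ for each Majorana zero mode. The same holds for $-M$.

**Summarizing:** with fermions, (3.17) holds for regular pairs and both NS–NS spin structures, and no divergent term has to be dropped.

## 4. Black hole horizons

### 4.1 Null hypersurfaces that support an $H$-brane

Let $\mathcal H\cong\mathbb R\times\Sigma$ be a null hypersurface in a spacetime with metric $G_{\mu\nu}$ and Kalb–Ramond field $B$. Choose coordinates $(\lambda,r,\phi^i)$ with $\mathcal H=\{r=0\}$ and generators $\partial_\lambda$. On $\mathcal H$ we may take $G_{\lambda\lambda}=G_{\lambda i}=0$ and $G_{\lambda r}=1$. Writing $\gamma_{ij}=G_{ij}$, we then have $G^{rr}=G^{ri}=0$ and $G^{ij}=\gamma^{ij}$ there. We use the gauge $B_{\lambda\mu}=0$.

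For a string on $\mathcal H$, the chiral conditions of (2.4) with $n=\tilde n=\partial_\lambda$ are the commuting constraints

$$r(\sigma)=0,\qquad P_\lambda(\sigma)=0.\tag{4.1}$$

We say that $\mathcal H$ *supports an $H$-brane* if, as in flat space, each of the two Virasoro algebras separately preserves these constraints. On the surface (4.1) the stress tensors are

$$T_\pm=\tfrac14\gamma^{ij}(\pi_i\pm\gamma_{ik}\phi'^k)(\pi_j\pm\gamma_{jl}\phi'^l),\qquad\pi_i=P_i-B_{ij}\phi'^j.\tag{4.2}$$

The constraints generate shifts of $P_r$ and $\lambda$, which are tangent to that surface. So they are preserved exactly when (4.2) is independent of $P_r$ and $\lambda$. It never depends on $P_r$. The terms quadratic and linear in $P_i$ show that it is independent of $\lambda$ if and only if

$$\partial_\lambda\gamma_{ij}=0,\qquad(dB)_{\lambda ij}=0 .\tag{4.3}$$

The first equation says that $\mathcal H$ has no expansion or shear, that is, it is totally geodesic. When (4.3) holds, (4.2) are the stress tensors of the sigma model on $\Sigma$. This reduction is a Hamiltonian relative of null gauging [15], but it needs no isometry away from $\mathcal H$.

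Open strings reduce in the same way. Assume (4.3), and let the end $\sigma=0$ lie on $\mathbb R\times\mathcal B$, where $\mathcal B\subset\Sigma$, with flux pulled back from $\mathcal B$. The boundary condition along $\partial_\lambda$ gives $r'=0$ in addition to $r=0$.

By (4.3), the coefficients $\Gamma^r_{ab}$ and $(dB)^r{}_{ab}$ vanish on $\mathcal H$ for tangent indices $a,b$. Along a smooth solution, the equation for $r$ therefore has the form

$$\partial_+\partial_-r=C_0\,r+C_+\partial_+r+C_-\partial_-r$$

with smooth coefficients. Uniqueness for this linear equation, with $\sigma$ as the evolution variable, gives $r=0$ on the whole strip. On $\mathcal H$ the coefficients $\Gamma^i_{\lambda b}$ and $(dB)^i{}_{\lambda b}$ also vanish, so the $\phi^i$ obey the sigma model equations of $\Sigma$.

**Summarizing:** a null hypersurface classically supports an $H$-brane if and only if it is totally geodesic and $(dB)_{\lambda ij}=0$. A string attached to the brane for all worldsheet time lies entirely in the hypersurface and projects to a string on its cross-section. Killing horizons are totally geodesic, so this covers the Schwarzschild, Kerr and de Sitter horizons.

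### 4.2 The BTZ black hole

Near its outer horizon, a non-extremal BTZ black hole [16] is the quotient of

$$ds^2=\ell^2(d\phi^2+2e^{2\phi}d\lambda\,dr)$$

by $\phi\to\phi+2\pi r_+/\ell$, combined with rescalings of $\lambda$ and $r$. The horizon $r=0$ obeys (4.3) for any flux, and $\Sigma$ is a circle of length $2\pi r_+$.

Consider closed strings subject to (4.1), or open strings with both ends on $H$-branes in this horizon. The symplectic form then involves only $\phi$ and $P_\phi$. Every free boson solution occurs, since it lifts to the closed geodesic $\lambda=r=0$. The reduced theory in both channels is therefore exactly the compact boson of radius $r_+$. If one quantizes after reducing, the brane on the whole horizon and the brane on one generator become its Neumann and Dirichlet states, which are well known to obey the Cardy condition.

## 5. Conclusion

The flat $H$-branes form the hypersurface $R_{00}=0$ that completes $O(1,D-1)$ to the compact space $O(D)$. Their boundary states are chiral and squeezed, as proposed in [1], provided that the timelike boson is quantized with positive norm. They are finite limits of D-brane states and satisfy the Cardy condition (3.17), including zero modes and, for regular pairs, the absolute normalization. This answers the question left open in [1] for all flat branes.

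Several things are not proved here. The matter central charge is $D-2$, so the usual ghosts do not cancel the anomaly at $D=26$, and we have not constructed a BRST-invariant $H$-brane of the critical string. The R–R sector is not treated. The curved space reduction is classical, and we have not shown that it commutes with quantization. Finally, nothing here derives the Bekenstein–Hawking entropy, so that part of the conjecture of [1, 2] remains open.

## Appendix A

Here we prove (3.15). Both sides factorize over the eigenvalues of $M$. Put $s=1/t$ and $w=e^{-2\pi s}$. In this appendix $\eta$ is Dedekind's function.

An eigenvalue 1 contributes $1/\eta(it)=t^{1/2}/\eta(is)$.

A pair $e^{\pm2\pi i\theta}$, with $0<\theta<1$, contributes $2\sin(\pi\theta)\,\eta(it)/\vartheta_1(\theta|it)$. The modular transformation and the product formula for $\vartheta_1$ give

$$\frac{\vartheta_1(\theta|it)}{\eta(it)}=-i\,e^{-\pi s\theta^2}\,\frac{\vartheta_1(i\theta s|is)}{\eta(is)}=w^{\frac1{12}-\frac{\theta(1-\theta)}2}\prod_{m\ge0}(1-w^{m+\theta})(1-w^{m+1-\theta}).$$

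The last expression is the inverse of the corresponding factor of (3.5). Also, $2\sin\pi\theta$ is the corresponding factor of $\det'(1-M)^{1/2}$.

An eigenvalue $-1$ contributes the positive square root of the case $\theta=\frac12$. Multiplying these contributions gives (3.15).

## Appendix B

Here we prove (3.16). Let $\mathcal D(\vartheta)$ be the modulus of the determinant of $\langle e_1,e^{\vartheta G}e_2\rangle$ in adapted bases of $\mathcal L_1$ and $\mathcal L_2$. We compute its leading term as $\vartheta\to0^+$ in two ways.

First, by Sect. 2.1 the change from an adapted basis to the coordinates $u_+$ has Jacobian $2^{-D/2}g_i^2$. Then (3.14) and $P(y)=\kappa\det(1-yM)$ give

$$\mathcal D(\vartheta)=2^{-D}g_1^2g_2^2\,\kappa\,{\det}'(1-M)\,(2\vartheta)^k+O(\vartheta^{k+1}).\tag{B.1}$$

Second, start both adapted bases with an orthonormal basis of $N$ and the lifts to $K_0$ of an orthonormal basis of $Y_0$. These vectors span $K$. Complete the basis of $\mathcal L_i$ with three groups:

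1. an orthonormal basis of the complement of $N$ among the vectors $(0,p)\in\mathcal L_i$;
2. lifts of an orthonormal basis of the complement of $Y_0$ in $Y$;
3. lifts of an orthonormal basis of the complement of $Y$ in $W_i$.

At $\vartheta=0$ the rows and columns belonging to $K$ vanish, since $K$ lies in both isotropic spaces. As $\langle e,Ge'\rangle=q(e,e')$, the $K$–$K$ block is $\vartheta q+O(\vartheta^2)$. Hence

$$\mathcal D(\vartheta)=\vartheta^k\det q_N\,\det q_0\,|\det\beta|+O(\vartheta^{k+1}),\tag{B.2}$$

where $\beta$ is the pairing $v\cdot p'+v'\cdot p$ between the remaining vectors. By (2.1),

$$\beta=\begin{pmatrix}0&0&\beta_{13}\\0&f&*\\\beta_{31}&*&*\end{pmatrix}.$$

The vectors $\eta p$ from the first group of $\mathcal L_1$ form an orthonormal basis of the complement of $W_1$ in $W_1+W_2$. The block $\beta_{13}$ is thus the orthogonal projection onto this space from the complement of $Y$ in $W_2$. So $|\det\beta_{13}|=\varsigma$, and by symmetry $|\det\beta_{31}|=\varsigma$. It follows that $|\det\beta|=\varsigma^2({\rm Pf}'f)^2$. Equating (B.1) and (B.2) gives (3.16).
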